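\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\mad}{mad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Sparse critical graphs for defective DP-colorings: all pairs of defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g_{DP}(i,j,n)$ be the least number of edges in an $n$-vertex simple graph that is critical for $(i,j)$-defective DP-coloring. Sharp lower bounds on this number were known for $j\ge 2i+1$ and for a few small pairs. We determine it exactly for all $1\le i\le j$ and all large $n$. It follows that every graph with maximum average degree at most $4-\frac{2d+2}{d^2+d+1}$ is $d$-defective $2$-choosable, which is within $2/d^3$ of the best possible bound.
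\end{abstract}

\maketitle

\section{Introduction}

An \emph{$(i,j)$-defective coloring} of a graph $G$ splits $V(G)$ into two sets that induce subgraphs of maximum degree at most $i$ and at most $j$. Sufficient conditions for such a coloring are usually stated in terms of the \emph{maximum average degree} $\mad(G)$, the largest average degree of a subgraph of $G$. The best condition of this kind is known, for example, when $j\ge 2i+2$ \cite{BK} and when $i=j=1$ \cite{BKY}. Recently Grzesik, Kopfov\'a, Kucheriya, Li and Prorok \cite{GKKLP} showed that $\mad(G)<4-\frac{2}{i+2}-\frac{2}{j+2}$ suffices for all $i$ and $j$.

A graph is \emph{$d$-defective $2$-choosable} if it can be colored from any lists of size $2$ so that no vertex has more than $d$ neighbors of its own color. Havet and Sereni proved the following.

\medskip
\noindent\textbf{Theorem A} (\cite{HS}). \emph{Graphs with $\mad<4-\frac{4}{d+2}$ are $d$-defective $2$-choosable. For each $\varepsilon>0$, some graph with $\mad<4-\frac{2d+4}{d^2+2d+2}+\varepsilon$ has no $(d,d)$-defective coloring.}
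\medskip

Both notions have a common strengthening, based on the DP-colorings of Dvo\v r\'ak and Postle \cite{DP} and studied in \cite{JKMSX,JKMX,KX1,KX2}.

\begin{definition}
A \emph{cover} $\HH$ of a loopless multigraph $G$ gives each vertex $v$ its own list $L(v)=\{p(v),r(v)\}$, consisting of a \emph{poor node} and a \emph{rich node}. It also gives each edge $uv$ a perfect matching between $L(u)$ and $L(v)$. A \emph{map} $\varphi$ chooses a node $\varphi(v)\in L(v)$ for each $v$. An edge $uv$ is \emph{conflicting} if its matching joins $\varphi(u)$ to $\varphi(v)$.
\end{definition}

Allowing partial matchings would change nothing below, since they can be completed.

\begin{definition}
Let $i\le j$. A multigraph is \emph{DP-$(i,j)$-colorable} if each of its covers has a map in which every vertex with a poor node is on at most $i$ conflicting edges, and every vertex with a rich node is on at most $j$. It is \emph{$(i,j)$-critical} if it is not DP-$(i,j)$-colorable while all its proper subgraphs are.
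\end{definition}

Write $f_{DP}(i,j,n)$ and $g_{DP}(i,j,n)$ for the least number of edges in an $n$-vertex $(i,j)$-critical multigraph and simple graph, respectively. Jing, Kostochka, Ma, Sittitrai and Xu \cite{JKMSX} found sharp bounds on $f_{DP}$ for all pairs, and also settled the case $i=0$ for simple graphs. In the range $j\le 2i$ their result is as follows.

\medskip
\noindent\textbf{Theorem B} (\cite{JKMSX}). \emph{Let $i\ge1$. Then $f_{DP}(i,j,n)$ is at least $\frac{2jn+2}{j+1}$ if $i+2\le j\le 2i$, at least $\frac{(2i^2+4i+1)n+1}{i^2+3i+1}$ if $j=i+1$, and at least $\frac{(2i+2)n}{i+2}$ if $j=i$. Each bound is attained for infinitely many $n$.}
\medskip

Less is known for simple graphs. Kostochka and Xu \cite{KX1} found exact lower bounds for the pairs $(1,1)$ and $(2,2)$. The next theorem is due to Jing, Kostochka, Ma and Xu for $i\ge3$, and to Kostochka and Xu for $i\le 2$.

\medskip
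\noindent\textbf{Theorem C} (\cite{JKMX,KX2}). \emph{Suppose that $i\ge3$ and $j\ge 2i+1$, or that $i\in\{1,2\}$ and $j\ge 2i$. Then $g_{DP}(i,j,n)\ge\frac{(2i+1)n+j-i+1}{i+1}$, with equality for infinitely many $n$.}
\medskip

These results leave open the pair $(2,3)$ and all pairs with $3\le i\le j\le 2i$. We settle these cases, and for every pair we obtain the exact value for all large $n$.

\section{Results}

For $1\le i\le j$, let
\[
\beta(i,j,n)=\begin{cases}\dfrac{(2i+1)n+j-i+1}{i+1}&\text{if } i<j,\\[3mm]
\dfrac{(2i^2+i+1)n+2i}{i^2+i+1}&\text{if } i=j.\end{cases}
\]

\begin{theorem}\label{main}
Let $1\le i\le j$. Every $(i,j)$-critical simple graph on $n$ vertices has at least $\beta(i,j,n)$ edges. Moreover, there is $n_0=n_0(i,j)$ such that
\[
g_{DP}(i,j,n)=\lceil\beta(i,j,n)\rceil\qquad\text{for all } n\ge n_0 .
\]
\end{theorem}

Thus the bound of Theorem~C holds for all $j>i$, and a different formula takes over on the diagonal. In the previously open cases, the coefficient of $n$ is strictly larger than in Theorem~B. Passing to a critical subgraph gives the following.

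\begin{corollary}\label{cor}
Let $G$ be a simple graph.
\begin{enumerate}
\item If $1\le i<j$ and $\mad(G)\le 4-\frac{2}{i+1}$, then $G$ is DP-$(i,j)$-colorable.
\item If $d\ge1$ and $\mad(G)\le 4-\frac{2d+2}{d^2+d+1}$, then $G$ is DP-$(d,d)$-colorable, and hence $d$-defective $2$-choosable.
\end{enumerate}
\end{corollary}

For $j\le 2i$, part (1) improves the bound of \cite{GKKLP} for ordinary defective colorings. Part (2) reduces the gap in Theorem~A from about $2/d$ to $\frac{2d}{(d^2+d+1)(d^2+2d+2)}<\frac{2}{d^3}$. We do not close this remaining gap for list colorings.

Capacities, potentials, the replacement of $2$-vertices by ``half edges'', and flags come from \cite{JKMSX,JKMX,KX2}. Lemma~\ref{balance} extends the weighted form of Lov\'asz's switching argument \cite{L} that was used in \cite{GKKLP}. The main new ingredients are the treatment of ordinary edges in that lemma, the reserves that make the lemma applicable, the potential for $i=j$, and the constructions. For $i=1<j$ we quote the lower bound from Theorem~C. Everything else is proved here. This includes the lower bounds for $(1,1)$ and $(2,2)$, for which we claim no novelty in view of \cite{KX1}.

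Section 3 reduces the lower bound to a more general statement, and Section 4 collects the tools. Sections 5, 6 and 7 treat the cases $2\le i<j$, $i=j\ge3$ and $i=j\le2$. The constructions are in Section 8.

\section{Notation and a more general framework}

\begin{definition}\label{system}
A \emph{system} $M$ consists of a nonempty finite vertex set $V$, a set of \emph{edges} forming a simple graph on $V$, and a multiset of \emph{links}, each joining two distinct vertices. Vertices have lists, and edges and links have perfect matchings, as in a cover. Each node $\alpha$ has an integer \emph{capacity} $\bc(\alpha)$, with $\bc(p(v))\le i$ and $\bc(r(v))\le j$. If $i=j$, the two nodes of each vertex $v$ must have the same capacity, denoted $c(v)$.

A \emph{coloring} of $M$ is a map $\varphi$ together with an assignment of each conflicting link to one of its ends, such that the \emph{load} of each vertex $v$ is at most $\bc(\varphi(v))$. The load of $v$ is the number of conflicting edges at $v$ plus the number of links assigned to $v$.
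\end{definition}

To \emph{switch} $v$ is to replace $\varphi(v)$ by the other node of $L(v)$. This changes the status of every edge and link at $v$. If $i=j$, then switching all vertices turns a coloring into a coloring.

We write $e(S)$ and $h(S)$ for the numbers of edges and links inside $S$, and $e(S,T)$ and $h(S,T)$ for the numbers between disjoint sets $S$ and $T$. Given a map $\varphi$, let $h_\varphi(S)$ be the number of conflicting links inside $S$, and let $d_\varphi(v)$ be the number of conflicting edges at $v$. The subsystem induced by $S$ is $M[S]$.

\begin{definition}
The \emph{potential} of $S\subseteq V$ is $\rho(S)=\sum_{v\in S}\rho(v)-b\,e(S)-\lambda h(S)$, where the parameters are as follows.
\[
\begin{array}{c|c|c|c|c|c}
 &\rho(v)&b&\lambda&a&\theta\\ \hline
i<j&\bc(p(v))+\bc(r(v))+i-j+1&i+1&1&2i+1&i-j-1\\
i=j&1+(2i+1)c(v)&i^2+i+1&i+1&2i^2+i+1&-2i
\end{array}
\]
A system is \emph{sparse} if $\rho(S)>\theta$ for every nonempty $S\subseteq V$.
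\end{definition}

Here $a=2b-\lambda$ is the potential of a vertex with the full capacities $i$ and $j$, and $\beta(i,j,n)=(an-\theta)/b$.

\begin{theorem}\label{general}
If $j>i\ge2$ or $j=i\ge1$, then every sparse system has a coloring.
\end{theorem}

Let $\emptyset\ne F\subsetneq V$, and let $\varphi$ be a coloring of $M[F]$. To \emph{contract $F$ along $\varphi$}, replace $F$ by a new vertex $z$ with $\bc(p(z))=0$, where $\bc(r(z))=-1$ if $i<j$ and $\bc(r(z))=0$ if $i=j$. Each edge or link $uv$ with $u\in F$ and $v\notin F$ becomes an edge or link $zv$, in which $p(z)$ is matched with the former partner of $\varphi(u)$. The result $M'$ is a system provided that no vertex outside $F$ has two edges to $F$. Its potential $\rho'$ satisfies $\rho'(z)>\theta$ and
\begin{equation}\label{contract}
\rho'(A+z)=\rho'(z)+\rho(F\cup A)-\rho(F)\qquad\text{for } A\subseteq V-F .
\end{equation}
If $M'$ has a coloring, then it has one that uses $p(z)$ (when $i=j$, switch all vertices if necessary). In this coloring $z$ has load $0$. So it combines with $\varphi$ into a coloring of $M$ that puts no further load on $F$.

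\begin{proof}[Proof of the lower bound in Theorem~\ref{main}, assuming Theorem~\ref{general}]
The case $i=1<j$ is part of Theorem~C. In the other cases, let $G$ be an $(i,j)$-critical simple graph with a cover that cannot be colored. View it as a system with full capacities and no links. We must show that $\rho(V)\le\theta$.

By Theorem~\ref{general}, there is a nonempty set $F$ with $\rho(F)\le\theta$. Take a maximal one, and suppose that $F\ne V$. Then $\rho(F\cup A)>\rho(F)$ for every nonempty $A\subseteq V-F$. In particular $\rho(A)>0$, and, since $a<2b$, no vertex outside $F$ has two edges to $F$. By criticality $G[F]$ has a coloring; contract $F$ along it. The result is sparse by \eqref{contract}, so it has a coloring. This yields a coloring of $G$, a contradiction.
\end{proof}

\section{Basic lemmas}

Let $vx$ and $vy$ be edges. The \emph{link replacing the path $xvy$} is the link $xy$ that conflicts exactly when $\varphi(x)$ and $\varphi(y)$ are matched with different nodes of $L(v)$. Call $v$ a \emph{surplus vertex} if it has full capacities, exactly two edges, and no links. The next lemma is immediate from the definitions.

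\begin{lemma}\label{link}
If the link replacing $xvy$ does not conflict, then some choice of $\varphi(v)$ makes neither $vx$ nor $vy$ conflicting. If it conflicts, then exactly one of $vx$, $vy$ conflicts, and we can decide which one by choosing $\varphi(v)$. In particular, replacing a surplus vertex and its two edges by this link does not affect colorability.
\end{lemma}

\begin{lemma}\label{hall}
Let $\varphi$ be a map, and let $t(v)=\bc(\varphi(v))-d_\varphi(v)$. If $h_\varphi(S)\le\sum_{v\in S}t(v)$ for every $S\subseteq V$, then $\varphi$ extends to a coloring.
\end{lemma}

\begin{proof}
Singletons give $t(v)\ge0$. By Hall's theorem, the conflicting links can be assigned to their ends so that each $v$ receives at most $t(v)$ of them.
\end{proof}

The next lemma is our main tool. The weights given to links in its proof are those of \cite{GKKLP}.

\begin{lemma}\label{balance}
Let $W$ be a vertex set with lists, edges and links as in Definition~\ref{system}. Let $\tau>0$, and give each link $e$ a weight $\lambda_e>0$. Suppose that one or both nodes of each vertex are declared \emph{admissible}, and that each admissible node $\alpha$ has a real number $q(\alpha)$. Let $q(v)$ be the sum of $q(\alpha)$ over the admissible $\alpha\in L(v)$, and let $\Lambda(S)$ be the total weight of the links inside $S$. Suppose that
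\begin{equation}\label{hyp}
\Lambda(S)+3\tau\, e(S)+2\tau\, e(S,W-S)\le\sum_{v\in S}q(v)\qquad\text{for all } S\subseteq W .
\end{equation}
Then there is a map $\varphi$ that uses only admissible nodes and satisfies
\begin{equation}\label{concl}
\Lambda_\varphi(S)+\tau\sum_{v\in S}d_\varphi(v)\le\sum_{v\in S}q(\varphi(v))\qquad\text{for all } S\subseteq W ,
\end{equation}
where $\Lambda_\varphi(S)$ is the total weight of the conflicting links inside $S$.
\end{lemma}

\begin{proof}
There are finitely many maps, so we may add $\varepsilon>0$ to every $q(\alpha)$ and let $\varepsilon\to0$ at the end. Thus we may assume that \eqref{hyp} holds with slack at least $\varepsilon$ for all nonempty $S$. For $x\in[0,\infty)^W$, put
\[
\Psi(x)=\sum_{v}q(v)x_v+\sum_{\text{links } e=uv}\lambda_e\ln\bigl(\mathrm e^{-x_u}+\mathrm e^{-x_v}\bigr)-\tau\sum_{\text{edges } uv}\bigl(x_u+x_v+\max\{x_u,x_v\}\bigr).
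\]
Let $S_t=\{v:x_v>t\}$. Since $\ln(\mathrm e^{-x_u}+\mathrm e^{-x_v})\ge-\min\{x_u,x_v\}$, we have
\[
\Psi(x)\ge\int_0^\infty\Bigl(\sum_{v\in S_t}q(v)-\Lambda(S_t)-3\tau e(S_t)-2\tau e(S_t,W-S_t)\Bigr)dt\ge\varepsilon\max_v x_v .
\]
Hence $\Psi$ attains its minimum at some point $x$. Put $y_v=\mathrm e^{x_v}$. The right derivative of $\Psi$ in $x_v$ is nonnegative at this point, which means that
\begin{equation}\label{deriv}
\sum_{\text{links } e=uv}\frac{\lambda_e y_u}{y_u+y_v}+\tau\,\bigl|\{\text{edges } uv\}\bigr|+\tau\,\bigl|\{\text{edges } uv: y_u\le y_v\}\bigr|\le q(v)
\end{equation}
for each fixed $v$.

Let $w_e=\lambda_e y_uy_v/(y_u+y_v)$ for a link $e=uv$, and let $w_e=\tau\min\{y_u,y_v\}$ for an edge $e=uv$. Let $T_v$ be the sum of $w_e/y_v$ over all edges and links at $v$. Let $R_v$ be the sum of $\tau-w_e/y_v$ over the edges $e=uv$ at $v$. Each term of $R_v$ lies in $[0,\tau]$ and vanishes unless $y_u<y_v$. So \eqref{deriv} gives
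\begin{equation}\label{TR}
T_v+2R_v\le q(v).
\end{equation}

Among the maps that use admissible nodes, choose $\varphi$ to minimize
\[
\sum_{e\text{ conflicting}}w_e-\sum_v y_v\,q(\varphi(v)).
\]
Let $P_v$ be the sum of $w_e/y_v$ over the conflicting edges and links at $v$. We claim that
\begin{equation}\label{PR}
P_v+R_v\le q(\varphi(v)).
\end{equation}
If $v$ has only one admissible node, this follows from \eqref{TR}. Otherwise, comparing $\varphi$ with the map obtained by switching $v$ gives
\[
P_v-q(\varphi(v))\le (T_v-P_v)-\bigl(q(v)-q(\varphi(v))\bigr),
\]
and \eqref{PR} again follows from \eqref{TR}.

Each conflicting edge at $v$ contributes exactly $\tau$ to $P_v+R_v$. Each conflicting link $e=uv$ contributes $w_e/y_u+w_e/y_v=\lambda_e$ to $P_u+P_v$. All other contributions are nonnegative. So summing \eqref{PR} over $S$ gives \eqref{concl}.
\end{proof}

In Sections 5--7, $M$ is a counterexample to Theorem~\ref{general} with the smallest total number of vertices and edges; links are not counted. Replacing a surplus vertex $v$ by a link preserves sparsity, because a set $S$ containing the new link gets potential $\rho(S)-\lambda=\rho(S+v)$. So by Lemma~\ref{link},
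\begin{equation}\label{nosurplus}
\text{$M$ has no surplus vertices.}
\end{equation}

A \emph{reserve} is a function $s$ that assigns a nonnegative integer to each ordered pair $(u,v)$ of vertices joined by an edge. Think of $s(u,v)$ as capacity set aside at $u$ in case $u$ is colored before $v$. We write $s(S,T)$ for the sum of $s(u,v)$ over $u\in S$ and $v\in T$.

\section{The case of $2\le i<j$}

Put $k=j-i$, so that $k\ge 1$, $b\ge3$ and $\theta=-k-1$. In this section reserves take values in $\{0,1,2\}$, and
\[
f(S)=\rho(S)+k-s(S,V-S).
\]
A reserve is \emph{feasible} if $f(S)\ge0$ for all $S\subseteq V$. The zero reserve is feasible. A set $S\ne V$ is \emph{tight} if $f(S)=0$. Since $f(\emptyset)=k$, tight sets are nonempty.

Choose a feasible reserve $s$ and a tight set $F$ with $|F|$ as large as possible. If no feasible reserve has a tight set, let $F=\emptyset$ and $s=0$. Put $W=V-F$. First reset $s(u,v)$ to $0$ whenever $v\in F$. Then raise the values of $s$ on pairs inside $W$, one unit at a time, as long as $s$ stays feasible. Neither step destroys feasibility or changes $f(F)$.

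\begin{claim}\label{two}
We have $s(u,v)=2$ for all adjacent $u,v\in W$.
\end{claim}

\begin{proof}
If $s(u,v)<2$ and this value cannot be raised, then some tight set $S$ contains $u$ but not $v$. In particular $F\neq\emptyset$, so $F$ is tight. Counting the contribution of each edge and link gives
\[
f(F)+f(S)-f(F\cup S)-f(F\cap S)=h(F-S,S-F)+\sum_{xy}\bigl(b-s(x,y)-s(y,x)\bigr),
\]
where the sum is over the edges $xy$ with $x\in F-S$ and $y\in S-F$. For these edges $s(y,x)=0$, so the right side is nonnegative. Hence $f(F\cup S)=0$. As $v\notin F\cup S$, this set is tight and larger than $F$, a contradiction.
\end{proof}

\begin{claim}
$F\ne\emptyset$.
\end{claim}

\begin{proof}
Suppose that $F=\emptyset$. Then $s\equiv2$, and $f(S)\ge1$ for all $S\ne V$. For nonempty $S$ we have $(1-k)|S|+k\le1$, and therefore
\[
h(S)+3e(S)+2e(S,V-S)\le\sum_{v\in S}\bigl(\bc(p(v))+\bc(r(v))\bigr)+1-f(S).
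\]
Let $q=\bc$, except that $q=\bc+\frac12$ on the two nodes of one vertex. Then \eqref{hyp} holds with $\tau=\lambda_e=1$ and all nodes admissible. Lemma~\ref{balance} gives a map $\varphi$ with
\[
h_\varphi(S)+\sum_{v\in S}d_\varphi(v)\le\sum_{v\in S}\bc(\varphi(v))+\tfrac12\qquad\text{for all } S .
\]
By integrality the term $\frac12$ can be dropped, and Lemma~\ref{hall} colors $M$, a contradiction.
\end{proof}

We now color $F$. For each edge $uv$ with $u\in F$ and $v\in W$, do the following. If $s(u,v)=2$, lower the capacities of both nodes of $u$ by $1$. If $s(u,v)=1$, lower by $1$ the capacity of the node of $u$ that is matched with $r(v)$. A set $S\subseteq F$ now has potential $\rho(S)-s(S,W)\ge f(S)-k\ge-k$. By the minimality of $M$, the resulting system on $F$ has a coloring $\varphi$.

Next we adjust the nodes of $W$. For each edge or link $uv$ with $u\in F$ and $v\in W$, let $\alpha\in L(v)$ be the partner of $\varphi(u)$. If $uv$ is a link, or an edge on account of which $\varphi(u)$ was lowered, then lower the capacity of $\alpha$ by $1$. Otherwise, declare $\alpha$ inadmissible. Let $q(\alpha)$ be the final capacity of an admissible node $\alpha$.

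Every coloring of $M[W]$ that uses admissible nodes and respects the capacities $q$ combines with $\varphi$ into a coloring of $M$, if we assign the conflicting links between $F$ and $W$ to their ends in $W$. It remains to find such a coloring.

For $v\in W$, let
\[
m(v)=\rho(v)-h(v,F)-\sum_{\text{edges } uv,\ u\in F}\bigl(b-s(u,v)\bigr).
\]
Each term of the last sum is at least $1$. By Claim~\ref{two} and $f(F)=0$, every $A\subseteq W$ satisfies
\begin{equation}\label{outer}
0\le f(F\cup A)=\sum_{v\in A}m(v)-b\,e(A)-h(A)-2e(A,W-A).
\end{equation}

\begin{claim}\label{adm}
Each $v\in W$ has an admissible node, and $q(v)\ge m(v)$.
\end{claim}

\begin{proof}
An edge $uv$ can make $p(v)$ inadmissible only if $s(u,v)\le1$, and it can make $r(v)$ inadmissible only if $s(u,v)=0$. If both nodes are inadmissible, then $m(v)\le a-i-(i+1)=0$. By \eqref{outer}, $f(F+v)=m(v)=0$, so $W=\{v\}$ by the choice of $F$. Moreover, $m(v)=0$ forces $v$ to have full capacities, no links and no further edges. This contradicts \eqref{nosurplus}.

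Now recall that $\rho(v)=\bc(p(v))+\bc(r(v))-(k-1)$. Each edge or link that lowers a node of $v$ subtracts at least $1$ in $m(v)$. If $p(v)$ is inadmissible, then an edge responsible for this subtracts at least $i\ge\bc(p(v))$. If $r(v)$ is inadmissible, then an edge responsible for this and the term $k-1$ together subtract $b+k-1=j\ge\bc(r(v))$. In all cases $q(v)\ge m(v)$.
\end{proof}

By \eqref{outer}, Claim~\ref{adm} and $b\ge3$, condition \eqref{hyp} holds on $W$ with $\tau=\lambda_e=1$. Lemmas~\ref{balance} and~\ref{hall} give the required coloring of $M[W]$. This contradiction proves Theorem~\ref{general} for $2\le i<j$.

\section{The case of $i=j\ge3$}

The first part of this section, through Lemma~\ref{round}, is valid for all $i=j\ge1$. Put $\delta=2i+1$, so that $\rho(v)=1+\delta c(v)$ and $2\lambda=\delta+1$. Sparsity gives $c(v)\ge0$ for all $v$, and hence $|V|\ge2$. A \emph{$0$-vertex} is a vertex of capacity $0$. We note that
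\begin{equation}\label{few}
\text{if $xv$ is an edge and $c(x)=0$, then at most $c(v)$ links join $x$ and $v$.}
\end{equation}
Indeed, otherwise $\rho(\{x,v\})\le 2+\delta c(v)-b-\lambda(c(v)+1)=ic(v)-i^2-2i\le\theta$.

Reserves now take values in $\{0,1\}$, and
\[
f(S)=\rho(S)-\delta\, s(S,V-S).
\]
A reserve is \emph{feasible} if $f(S)>\theta$ for all nonempty $S$. A nonempty set $S\neq V$ is \emph{tight} if $f(S)\le1$.

\begin{lemma}\label{gap}
Let $s$ be a feasible reserve, and suppose that $i\ge3$ or $s=0$. Then every tight set consists of a single $0$-vertex.
\end{lemma}

\begin{proof}
Suppose not. Let $F$ be a maximal tight set that is not a single $0$-vertex, and let $W=V-F$. Lower the capacity of each $u\in F$ by $s(u,W)$. Each nonempty $S\subseteq F$ then has potential at least $f(S)>\theta$, so the resulting system on $F$ has a coloring $\varphi$.

Turn each edge $uv$ with $u\in F$, $v\in W$ and $s(u,v)=1$ into a link with the same matching. Then contract $F$ along $\varphi$ to a vertex $z$, and call the result $M'$. For $i\ge3$ we have $b-\lambda=i^2\ge\delta$. So for all $A\subseteq W$,
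\begin{align*}
\rho'(A+z)&=1+\rho(F\cup A)-\rho(F)+(b-\lambda)s(F,A)\\
&\ge 1+f(F\cup A)-f(F)\ge f(F\cup A)>\theta .
\end{align*}

Suppose that some $v\in W$ has two edges to $z$. Then $f(F+v)\le\rho'(\{z,v\})\le1+a-2b=1-\lambda$, so $W=\{v\}$ by the maximality of $F$. By \eqref{nosurplus}, either $c(v)<i$ or $v$ has a further edge or link. Hence $\rho'(\{z,v\})\le1-2\lambda<\theta$, a contradiction. Thus $M'$ is a sparse system.

It is also smaller than $M$. This is clear if $|F|\ge2$. If $F=\{u\}$, then tightness gives $s(u,W)\ge c(u)\ge1$, so some edge became a link. Hence $M'$ has a coloring, which we combine with $\varphi$. If an edge $uv$ that became a link conflicts, then it is counted in the load of $v$, and we set aside room for it at $u$. So $M$ has a coloring, a contradiction.
\end{proof}

\begin{lemma}\label{round}
There is no map $\varphi$ such that, for all nonempty $S\subseteq V$,
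\[
2\lambda h_\varphi(S)+\delta\sum_{v\in S}d_\varphi(v)\le\sum_{v\in S}\rho(v)+2i-1 .
\]
\end{lemma}

\begin{proof}
Suppose that $\varphi$ is such a map, and put $t(S)=\sum_{v\in S}(c(v)-d_\varphi(v))$. Then
\[
(\delta+1)h_\varphi(S)\le |S|+\delta\, t(S)+2i-1 .
\]
If the conflicting links inside $S$ connect $S$, then $h_\varphi(S)\ge|S|-1$, so $\delta h_\varphi(S)\le\delta t(S)+2i$. Since $2i<\delta$, this gives $h_\varphi(S)\le t(S)$. Summing over components extends this inequality to all $S$. So Lemma~\ref{hall} colors $M$, a contradiction.
\end{proof}

Now let $i\ge3$. Let $E_0$ be the set of edges incident with a $0$-vertex, and let $E_1$ be the set of the other edges. Starting from $s=0$, raise $s(u,v)$ and $s(v,u)$ to $1$ for all $uv\in E_1$, one value at a time. By Lemma~\ref{gap}, each set affected by a step has $f\ge2$ before the step, and so has $f\ge2-\delta>\theta$ after it. Thus the final reserve is feasible. By Lemma~\ref{gap} again, it satisfies
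\begin{equation}\label{final}
f(S)\ge1\quad\text{for }\emptyset\ne S\subsetneq V,\qquad\text{and}\qquad f(V)\ge1-2i .
\end{equation}

There are two vertices that are not joined by an edge of $E_0$. Indeed, suppose otherwise. Two adjacent $0$-vertices would have potential at most $2-b\le\theta$, so $V=\{x,v\}$, where $xv$ is an edge and $c(x)=0$. By \eqref{few}, we can then color $M$ by making this edge nonconflicting and assigning all conflicting links to $v$.

Let $\eta(v)=i-\frac12$ for two such vertices, and let $\eta(v)=0$ for all others. We apply Lemma~\ref{balance} with the following data:
\begin{itemize}
\item the edges are those of $E_1$, and $\tau=\delta/2$;
\item the links are the links of $M$, with weight $\lambda$, and the edges of $E_0$, with weight $b$;
\item both nodes of each vertex $v$ are admissible, with $q=\frac12(\rho(v)+\eta(v))$.
\end{itemize}
Since $3\delta/2\le b$ for $i\ge3$, condition \eqref{hyp} follows from \eqref{final}. Let $\varphi$ be the resulting map. If an edge $uv\in E_0$ were conflicting, then \eqref{concl} for $S=\{u,v\}$ would give
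\[
2b\le\rho(u)+\rho(v)+\eta(u)+\eta(v)\le1+a+i-\tfrac12=2b-\tfrac12 .
\]
So no edge of $E_0$ conflicts. Now \eqref{concl}, multiplied by $2$, contradicts Lemma~\ref{round}. This proves Theorem~\ref{general} for $i=j\ge3$.

\section{The case of $i=j\le2$}

Here $(\delta,b,\lambda)$ is $(3,3,2)$ or $(5,7,3)$. Lemma~\ref{gap} with $s=0$ gives
\begin{equation}\label{G}
\rho(S)\ge2\quad\text{for every nonempty $S\subsetneq V$ other than a single $0$-vertex.}
\end{equation}
We use discharging as in \cite{KX2}. Let $d_1(v)$ and $d_2(v)$ be the numbers of edges and links at $v$, and put $ch(v)=\rho(v)-\frac b2d_1(v)-\frac\lambda2d_2(v)$.

\begin{lemma}\label{charge}
Every vertex $v$ has $ch(v)\le0$.
\end{lemma}

\begin{proof}
Suppose that $ch(v)>0$, and write $c,d_1,d_2$ for $c(v),d_1(v),d_2(v)$. Substituting the values of $\delta$, $b$ and $\lambda$ shows that one of the five cases below occurs. We color a modification of $M-v$ and extend the coloring to $v$. Unless stated otherwise, conflicting links at $v$ are assigned to $v$.

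We use two operations on $M-v$. The first is to \emph{lower} a vertex of positive capacity by $1$, which costs $\delta$ in each set containing it. The second is to add a link, which costs $\lambda$ in each set containing both ends. By \eqref{G}, a single operation leaves $M-v$ sparse.

For two operations, let $i=c=2$ and $\omega(S)=7e(v,S)+3h(v,S)$, and suppose that $\omega(V-v)\ge19$. For nonempty $S\subseteq V-v$ we have $\rho(S)=\rho(S+v)-11+\omega(S)$. So \eqref{G} and sparsity give
\begin{equation}\label{twoops}
\rho(S)\ge\min\{\omega(S)-9,\ 5\}.
\end{equation}
Since $\theta=-4$, a set with $\omega(S)\ge13$ can afford two new links, and a set with $\omega(S)\ge14$ can afford a new link and a lowering.

Finally, suppose that $x$ is a $0$-vertex and that we plan to color $v$ so that a given edge or link $vx$ does not conflict. To \emph{move} an edge or link $vy$, where $y\ne x$, is to add a link $xy$ that conflicts exactly when $vy$ will. This link cannot be assigned to $x$, so $y$ will have room for $vy$.

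\smallskip\noindent\textbf{Case 1:} $d_1=0$ and $d_2\le2c+1$. Color $M-v$. Some node of $v$ has at most $c$ conflicts.

\smallskip\noindent\textbf{Case 2:} $d_1=1$ and $d_2\le2c$. Let $vx$ be the edge. If $c(x)\ge1$, lower $x$ and choose a node of $v$ with at most $c$ conflicts. If $c(x)=0$, we color $v$ so that $vx$ does not conflict. By \eqref{few}, we can move $\max\{d_2-c,0\}$ links of $v$, and these are assigned to their other ends. Two links are moved only if $i=c=2$ and $d_2=4$. A set containing both new links then has $\omega\ge13$, so \eqref{twoops} applies.

\smallskip\noindent\textbf{Case 3:} $d_1=2$ and $d_2\le c-1$. Add the link replacing the two edges, and use Lemma~\ref{link}.

\smallskip\noindent\textbf{Case 4:} $i=c=2$ and $(d_1,d_2)\in\{(2,2),(3,0)\}$. Suppose first that $v$ has edges $vx,vy$ and a further edge or link $vu$ with $c(u)\ge1$. Add the link replacing $xvy$ and lower $u$. A set containing $x$ and $y$ has $\omega\ge14$, so \eqref{twoops} applies. Color $v$ by Lemma~\ref{link}, and assign $vu$ to $u$ if it is a conflicting link. Then $v$ has load at most $2$. This settles the case $(3,0)$, since $v$ together with three adjacent $0$-vertices would have potential at most $-7$.

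So $v$ has edges $vx,vy$ and links $vu,vu'$ with $c(u)=c(u')=0$. If $u\ne u'$, add a link $uu'$. It cannot conflict in a coloring, and we choose its matching so that this forces exactly one of $vu,vu'$ to conflict, whichever node $v$ gets. If $u=u'$ and the two links have different matchings, the same holds automatically. In both situations we also add the link replacing $xvy$, and finish by \eqref{twoops} and Lemma~\ref{link}.

If $u=u'$ and the matchings agree, then $u\notin\{x,y\}$, since otherwise $\rho(\{u,v\})\le-1$, contrary to \eqref{G}. We color $v$ so that neither link conflicts, and we move both edges. Again \eqref{twoops} applies, and $v$ has load at most $2$.

\smallskip\noindent\textbf{Case 5:} $i=c=2$, $d_1=0$ and $d_2\in\{6,7\}$. It suffices to color $M-v$ so that $d_2-5$ of the links at $v$ can be assigned to their other ends. Split the vertices linked to $v$ into the set $Z$ of $0$-vertices and the set $P$ of the others. We claim that
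\begin{equation}\label{Z}
\text{each $u\in Z$ has an edge or link to a vertex outside $Z+v$.}
\end{equation}
By \eqref{G}, no edge or link joins two vertices of $Z$. Suppose that $u$ is joined only to $v$, by $m$ links. Delete $u$ from $M$ and decrease $c(v)$ by $\lfloor m/2\rfloor$. Since $5\lfloor m/2\rfloor\le3m-1$, a set $S$ containing $v$ now has potential at least $\rho(S+u)$. So the new system has a coloring. It extends to $u$ by choosing a node with at most $\lfloor m/2\rfloor$ conflicts. This proves \eqref{Z}.

If $Z\neq\emptyset$, then \eqref{Z} and \eqref{G} give $2\le\rho(Z+v)\le11-2h(v,Z)$. Hence $h(v,Z)\le4$, and at least two links go to $P$. Fix $x\in P$. If $d_2=6$, lower $x$. So let $d_2=7$. If every subset of $V-v$ containing $x$ has potential at least $7$, we can lower both $x$ and the end in $P$ of a second link, which may again be $x$.

Otherwise, take a maximal set $F\subseteq V-v$ with $x\in F$ and $\rho(F)\le6$. By maximality, no vertex of $V-v-F$ has two edges to $F$, and no $0$-vertex outside $F$ is joined to $F$. If $P\subseteq F$, then
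\[
\rho((F\cup Z)+v)\le6+11+|Z-F|-21=|Z-F|-4\le0 .
\]
So $Z-F\ne\emptyset$ by sparsity, and $V=(F\cup Z)+v$ by \eqref{G}. This contradicts \eqref{Z}. Hence there is $y\in P-F$. Color $M[F]$ with $x$ lowered, contract $F$ in $M-v$ along this coloring, and lower $y$. By \eqref{contract} and the maximality of $F$, a set containing the new vertex has potential at least $1+(7-6)-5>\theta$. The other sets are covered by \eqref{G}. So we obtain a coloring of $M-v$ with room at both $x$ and $y$.
\end{proof}

Choose a map $\varphi$ that minimizes the total weight of the conflicting edges and links, where edges have weight $b$ and links have weight $\lambda$. By switching, the conflicting weight at each vertex $v$ is at most $\frac12(bd_1(v)+\lambda d_2(v))=\rho(v)-ch(v)$. By Lemma~\ref{charge}, every set $S$ satisfies $\sum_{v\in S}ch(v)\ge\sum_{v\in V}ch(v)=\rho(V)\ge1-2i$. Since $b\ge\delta$, summing over $S$ shows that $\varphi$ contradicts Lemma~\ref{round}. The proof of Theorem~\ref{general} is complete.

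\section{Constructions}

For each large $n$ we build an $(i,j)$-critical simple graph on $n$ vertices with potential $\theta-\ell$, where $0\le\ell<b$. Such a graph has $(an-\theta+\ell)/b=\lceil\beta(i,j,n)\rceil$ edges.

In this section all capacities are full, and a \emph{link} stands for a path of length $2$ through its own new vertex. By Lemma~\ref{link} we may color it as a link, and it contributes $-\lambda$ to the potential. Deleting one of its two edges has the same effect as deleting the link.

Let $X$ be a connected graph with a \emph{base} vertex $v$. Given a cover, the \emph{cost} of $\alpha\in L(v)$ is the least load of $v$ when $v$ gets $\alpha$ and all other vertices respect their capacities. If $i=j$, the two nodes of $v$ have the same cost.

\begin{definition}
We call $X$ a \emph{unit} if the following hold.
\begin{enumerate}
\item[(U1)] In every cover both costs are at most $1$, and if $i<j$, then at least one of them is $0$.
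\item[(U2)] In some cover a node of $v$ has cost $1$. (By symmetry, it can be either node.)
\item[(U3)] After any edge is deleted, both costs are $0$ in every cover.
\end{enumerate}
The \emph{order} of $X$ is $|V(X)|-1$, and its \emph{value} is $\rho(V(X))-a$.
\end{definition}

\begin{lemma}\label{glue}
Identifying the bases of $i+j+2$ units when $i<j$, or of $i+1$ units when $i=j$, gives an $(i,j)$-critical graph.
\end{lemma}

\begin{proof}
By (U2), there is a cover in which the poor node of the base has total cost $i+1$ and the rich node has total cost $j+1$. Now delete an edge and take any cover. By (U1) and (U3), the two total costs add up to at most $i+j+1$ when $i<j$, and each is at most $i$ when $i=j$. So some node of the base is within its capacity.
\end{proof}

The \emph{flag} $X_0$ of \cite{JKMX} has a vertex $x$ joined to the base $v$ by an edge and by $i+1$ links. For $i<j$ and $m\ge1$, let $X_m$ consist of a vertex $x$ joined to the base $v$ by an edge and by $i$ links, together with a copy of $X_{m-1}$ based at $x$.

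\begin{lemma}
The flag is a unit for all $1\le i\le j$, and each $X_m$ is a unit when $i<j$.
\end{lemma}

\begin{proof}
We use induction on $m$. Give $v$ the node $\alpha$, give $x$ the node $\gamma$ for which $vx$ does not conflict, and assign the conflicting links to $x$. These choices are forced if $v$ is to have load $0$. The load of $x$ is at most $i+1$. So $\alpha$ has cost $0$ unless $\gamma$ has capacity $i$, all links $vx$ conflict, and (for $m\ge1$) $\gamma$ has cost $1$ in $X_{m-1}$. Some cover produces this situation. In it, switching $x$ gives both $v$ and $x$ load $1$, so the cost of $\alpha$ is exactly $1$. If $i<j$, then $\gamma$ is poor for only one choice of $\alpha$. This proves (U1) and (U2).

After an edge other than $vx$ is deleted, the load of $x$ is at most $i$. After $vx$ is deleted, we give $x$ its rich node if $i<j$, and a node with at most $(i+1)/2$ conflicts if $i=j$. This proves (U3).
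\end{proof}

For $i<j$ we need one more unit, $Y$. Besides the base $v$ it has vertices $x,y,u_1,u_2$ and edges $vx$, $vy$, $xu_1$, $xu_2$. Each of $x,y$ is joined to $v$ by $i-1$ links, and each of $u_1,u_2$ is joined to $y$ by $i+2$ links.

\begin{lemma}
If $1\le i<j$, then $Y$ is a unit.
\end{lemma}

\begin{proof}
Given $\alpha\in L(v)$, let $\varphi$ be the map with $\varphi(v)=\alpha$ in which none of the four edges conflicts. Call $\alpha$ \emph{bad} if $\varphi$ gives poor nodes to all of $x,y,u_1,u_2$ and all links conflict.

Keep $\varphi$ on $x$ and $y$, and assign to them their conflicting links to $v$. Each of them has room for at least one more unit of load. Each $u_h$ now has two options.
\begin{enumerate}
\item[(a)] It takes all its conflicting links and adds at most $1$ to the load of $x$. This is possible because $u_h$ has $i+3\le i+j+1$ edges and links, so one of its nodes is within capacity.
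\item[(b)] It keeps $\varphi(u_h)$ and passes at most two links to $y$. Two are needed only if $\varphi(u_h)$ is poor and all its links conflict.
\end{enumerate}
If $x$ has room for $2$, both vertices use (a). If $y$ has room for $2$, or some $u_h$ needs to pass at most one link, then one vertex uses each option. So $\alpha$ has cost $0$ unless it is bad.

Let $\alpha$ be bad. Load $0$ at $v$ forces $\varphi$ on $x$ and $y$ and leaves each of them room for exactly $1$. Then neither $u_h$ can keep $\varphi(u_h)$, so both switch and overload $x$. On the other hand, switching only $y$ in $\varphi$ respects all capacities and gives $v$ load $1$. So a bad node has cost $1$. At most one node of $v$ is bad, and some cover has a bad node. This proves (U1) and (U2).

Finally, fix $\alpha$ and a cover of $Y$ with one edge deleted. We can choose the missing matching so that $\alpha$ is not bad: it either gives a rich node to the end of that edge farther from $v$, or makes the corresponding link nonconflicting. This proves (U3).
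\end{proof}

For $i=j$ and $t\in\{0,1\}$, a \emph{$D_t$-graph} consists of a vertex $x$ joined to the base $v$ by $2t+2$ links, together with $i-t$ units based at $x$.

\begin{lemma}
If $i=j$, then every $D_t$-graph is a unit.
\end{lemma}

\begin{proof}
The units at $x$ leave it room for at least $t$ links, and some node of $x$ has at most $t+1$ conflicting links to $v$. So the cost is at most $1$. It equals $1$ if every unit at $x$ has cost $1$ and each of the two possible matchings is used by $t+1$ links. Deleting an edge either leaves $x$ room for $t+1$ links, or leaves a node of $x$ with at most $t$ conflicting links. In both cases the cost is $0$.
\end{proof}

\begin{proof}[Proof of the equality in Theorem~\ref{main}]
Let $i<j$. The unit $X_m$ has order $i+2+m(i+1)$ and value $-1$. The unit $Y$ has order $4i+6$ and value $-2$. For $0\le\ell\le i$ and $m\ge0$, apply Lemma~\ref{glue} to $\ell$ copies of $Y$, one copy of $X_m$ and $i+j+1-\ell$ flags. The resulting critical graph has potential $a-(i+j+2)-\ell=\theta-\ell$, and its number of vertices is
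\[
1+(i+j+2)(i+2)+\ell(3i+4)+m(i+1).
\]
Since $3i+4\equiv1\pmod{i+1}$, these numbers include every $n\ge 1+(i+j+2)(i+2)+i(3i+4)$.

Let $i=j$. A flag has order $i+2$ and value $-\delta$. The $D_t$-graph whose units are flags has order $i+2+b-ti$ and value $-\delta-t$. Start from $i+1$ flags with a common base; this graph has potential $a-(i+1)\delta=\theta$. Replace a flag by such a $D_0$-graph $m$ times, and then replace a flag by such a $D_1$-graph $\ell$ times, where $m\ge 0$ and $0\le\ell<b$. A flag is always available. Indeed, their number never decreases when $i\ge2$, and when $i=1$ we have two flags and $\ell\le2$.

By the lemmas above, the resulting graph is critical. It has potential $\theta-\ell$, and its number of vertices is
\[
1+(i+1)(i+2)+mb+\ell(i^2+1).
\]
Since $i^2+1$ is coprime to $b=i^2+i+1$, these numbers include every $n\ge1+(i+1)(i+2)+(i^2+i)(i^2+1)$.
\end{proof}

\end{document}
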